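\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\de}{{\rm d}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\begin{center}
{\LARGE\bf Singular continuous spectrum\\[4pt] on the Pascal graphs in every base}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Fix an integer $q\geq 2$, and let $T$ be the set of pairs $(i,j)$ of
nonnegative integers that can be added in base $q$ without a carry.
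When $q$ is prime, Kummer's theorem says that these are the places in
Pascal's triangle where $\binom{i+j}{i}$ is not divisible by $q$. Two
points of $T$ are neighbours if they differ by $\pm(1,0)$, $\pm(0,1)$
or $\pm(1,-1)$. The \emph{Pascal graph in base $q$}, denoted by
$\Gamma$, consists of $T$, a second copy $T^\vee$, and a central edge
joining $o=(0,0)$ to its copy $o^\vee$. For $q=2$ it is the
$3$-regular graph studied by Quint \cite{Q}. For $q\geq3$ it is not
regular.

Let $\Delta$ be the adjacency operator of $\Gamma$, acting on
$\ell^2(\Gamma)$, and put $\varphi_0=\delta_o-\delta_{o^\vee}$. The
main theorem of \cite{Q} describes $\Delta$ for $q=2$. The spectrum is
the union of a countable set and the Julia set of $x^2-x-3$, and the
eigenspaces are spanned by finitely supported functions. The
orthogonal complement of the eigenspaces is the cyclic subspace of
$\varphi_0$, whose spectral measure is an explicit singular continuous
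measure. We prove that a decomposition of this kind exists in every
base, and in particular for Pascal's triangle modulo every prime.
Spans are always understood to be closed.

\begin{Thm}\label{main}
Let $q\geq2$.
\begin{enumerate}
\item[(i)] The spectrum of $\Delta$ has upper box dimension less than
$1$, and the eigenvalues are dense in it.
\item[(ii)] Every eigenspace has infinite dimension and is spanned by
finitely supported functions.
\item[(iii)] The orthogonal complement of the eigenspaces is the cyclic
subspace generated by the projection of $\delta_o$ onto it. The
spectrum in this subspace is simple and purely singular continuous.
\item[(iv)] This subspace is not zero. More precisely, the spectral
measure of $\varphi_0$ has a nonzero singular continuous part.
\end{enumerate}
\end{Thm}

For odd $q$ the spectral measure of $\varphi_0$ also has an atom
(Remark \ref{odd}), so the continuous subspace cannot be described
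exactly as it is in base $2$.

Quint's theorem answered a question of Teplyaev \cite{T} about the
Sierpi\'nski graph. Both works use spectral decimation, which relates
consecutive scales by a rational function of the spectral parameter.
This method locates the spectrum of many symmetric self-similar graphs
\cite{K,MT}. It has also produced singular continuous spectrum on the
Barlow--Perkins fractafold \cite{ST} and on a weighted half-line
\cite{CT}, and a similar result for limits of Schreier graphs of spinal
groups is announced in \cite{GNP}. Without decimation one is led to
renormalization in several variables; see \cite{S2} and, for the
basilica group, \cite{B,BDGL}. In that setting, pure point spectrum is
known for generic blow-ups \cite{S1,S3,B}. The blow-up at a corner,
which is the one that gives $T$, is excluded from Sabot's results. For
$q\geq3$ the triangles that make up $\Gamma$ meet both in twos and in
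threes, and we know of no decimation for $\Delta$. To our knowledge
Theorem \ref{main} is new for every $q\geq3$.

Our proof does not iterate a renormalization map, and so it allows a
potential. Represent a point $(i,j)$ of $T$ with $i,j<q^n$ by the triple
$(q^n-1-i-j,i,j)$. These triples form a set $T_n$ on which the symmetric
group $\Sym=\Sym_3$ acts by permuting coordinates. A \emph{symmetric
potential of level $n_0\geq1$} is a function on $\Gamma$ given on both
halves by
\[V(i,j)=V_0(i\bmod q^{n_0},\,j\bmod q^{n_0}),\]
where $V_0:T_{n_0}\to\R$ is $\Sym$-invariant.

\begin{Thm}\label{potential}
For every $q\geq2$ and every symmetric potential $V$, statements (i),
(ii) and (iii) hold for $\Delta+V$. If $q=2$, statement (iv) holds as
well, and the spectral measure of $\varphi_0$ has only finitely many
atoms.
\end{Thm}

Thus the continuous spectrum found by Quint survives symmetric
potentials of any size and any level. On the other hand, an arbitrarily
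small change to one edge destroys it.

\begin{Thm}\label{edge}
Let $V$ be a symmetric potential, and give the central edge a real
weight $t$ in place of $1$. Suppose that $|t|\neq1$ and, if $q\geq3$,
that $|t|\neq2$. Then the resulting operator has pure point spectrum. In
particular, the adjacency operator of $T$ has pure point spectrum in
every base.
\end{Thm}

For Lebesgue almost every $t$, this follows from (i) and Proposition
\ref{vanish} below by spectral averaging \cite{SW}. The content of the
theorem is the explicit finite set of possible exceptions. The formulas
of \cite{Q} for the spectrum and for the measure of $\varphi_0$ have no
counterpart here. For $q\geq3$ we also leave open the case $|t|=2$ and
the question whether the measure of $\delta_o+\delta_{o^\vee}$ has a
continuous part. For $q\geq3$ and $V\neq0$, we obtain (iv) only under
the hypothesis of Proposition \ref{criterion}.

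The paper is organized as follows.

Section \ref{geometry} describes how triangles are assembled in
$\Gamma$, and Section \ref{boundary} attaches two rational functions to
each triangle. In Section \ref{spectrum} we show that they converge
exponentially fast, in a Hardy norm, to the Weyl function of $T$, and we
bound the dimension of the spectrum. Section \ref{measures} deduces a
quantitative form of mutual singularity for spectral measures. In
Section \ref{eigen} we describe the eigenfunctions and estimate the mass
of the atoms that appear at each scale. In Section \ref{decomposition}
we show that these atoms cannot carry the whole measure, which proves
Theorems \ref{main} and \ref{potential}. Theorem \ref{edge} is proved in
Section \ref{central}.

\section{Geometric preliminaries}\label{geometry}

Let $e_0,e_1,e_2$ be the standard basis of $\Z^3$, and let $\Sigma_k$ be
the set of triples of nonnegative integers with sum $k$. Then
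$T_1=\Sigma_{q-1}$ has $N=q(q+1)/2$ points, and $T_{n+1}$ is the
disjoint union of the sets $q^nc+T_n$ for $c\in\Sigma_{q-1}$. Two
triples are neighbours when their difference is $e_r-e_s$ with $r\neq
s$. The \emph{corners} of $T_n$ are the points $(q^n-1)e_r$. As points
of $T$ they are $o$, $p_n=(q^n-1,0)$ and $\iota p_n$, where
$\iota(i,j)=(j,i)$. The \emph{$n$-triangles} of $\Gamma$ are the
translates $q^nc+T_n$, $c\in T$, and their copies in $T^\vee$. They
partition $\Gamma$.

Let $(i,j)\neq o$ be a point of $T$. At the lowest position where $i$ or
$j$ has a nonzero digit, choose a coordinate with such a digit.
Subtracting $1$ from that coordinate creates no carry. Hence the distance
from $(i,j)$ to $o$ is $i+j$. In particular $T_n$ is connected, has
diameter less than $2q^n$, and its corners are at mutual distance $q^n-1$.

\begin{Lem}\label{junction}
Let $n\geq1$. The sets $J_w=\{q^nw-e_r: w_r>0\}$, $w\in\Sigma_q$,
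partition the corners of the $n$-triangles of $T_{n+1}$. Two points in
different $n$-triangles of $T_{n+1}$ are neighbours if and only if they
lie in the same $J_w$.
\end{Lem}

\begin{proof}
The corners of $q^nc+T_n$ are the points $q^n(c+e_r)-e_r$. This gives
the partition, and the points of $J_w$ are pairwise adjacent. Conversely,
suppose that $(q^nc+v)-(q^nc'+v')=e_r-e_s$ with $c\neq c'$ and
$v,v'\in T_n$. The coordinates of $v'-v=q^n(c-c')-e_r+e_s$ have modulus
less than $q^n$. This forces $c-c'=e_r-e_s$, and then $v'=(q^n-1)e_r$
and $v=(q^n-1)e_s$. Both points lie in $J_{c+e_s}$.
\end{proof}

The three sets $J_{qe_r}$ are single points, the corners of $T_{n+1}$.
The other $J_w$ have two or three points. We denote their collection by
$\mathcal J_n$; its cardinality does not depend on $n$. Applying the
lemma at all levels $\geq n$, we find that the corners of the
$n$-triangles of $\Gamma$ are partitioned into complete graphs with two
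or three vertices. We call these the \emph{junctions of level $n$}. Their
edges are exactly the edges of $\Gamma$ that lie in no $n$-triangle. A
junction of level $n+1$ is also one of level $n$. With $p_n'=(q^n,0)$,
the three junctions that meet $T_n$ are
\[\{o,o^\vee\},\qquad \{p_n,p_n'\},\qquad\{\iota p_n,\iota p_n'\}.\]
Let $\mathcal R$ be the set of eigenvalues of the adjacency matrices of
junctions. Thus $\mathcal R=\{-1,1\}$ if $q=2$, and $\mathcal
R=\{-1,1,2\}$ otherwise.

\section{Solutions on a triangle}\label{boundary}

From now on $V$ is a symmetric potential of level $n_0$, we write
$H=\Delta+V$, and all levels $n$ are at least $n_0$. The letter $C$
denotes constants that may depend on $q$, $V$ and fixed real parameters
$s,t$, but not on the level.

For $t\in\R$, let $H^t$ be the operator on $\ell^2(T)$ obtained by adding
the potential $V+t\delta_o$ to the adjacency operator of $T$. Splitting
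functions into even and odd parts under the exchange of $T$ and $T^\vee$
identifies $H$ with $H^1\oplus H^{-1}$. Let $\mu_t$ be the spectral
measure of $\delta_o$ for $H^t$. The spectral measure of $\varphi_0$ is
then $2\mu_{-1}$. By the resolvent identity there is a holomorphic
self-map $m$ of the upper half-plane $\C_+$, the Weyl function, such that
\begin{equation}\label{weyl}
\int\frac{\de\mu_t(x)}{z-x}=\frac1{m(z)-t}\qquad(z\in\C_+,\ t\in\R).
\end{equation}

Let $H_n$ be the adjacency operator of $T_n$ plus $V$. It commutes with
$\Sym$. A \emph{solution} on $T_n$ at energy $z$ is a function $\varphi$
such that $(z-H_n)\varphi$ vanishes away from the corners. Its
\emph{data} are the vectors $f,g\in\C^3$ formed by the values of
$\varphi$ and of $(z-H_n)\varphi$ at the corners. The \emph{slope} of a
nonzero datum $(f_r,g_r)$ is $g_r/f_r\in\C\cup\{\infty\}$. We use the
same words on any $n$-triangle. If $H\varphi=z\varphi$ holds at a corner,
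then $g_r$ is the sum of the values of $\varphi$ at the other points of
its junction. Since $H_n$ is self-adjoint,
\begin{equation}\label{green}
\im z\,\|\varphi\|^2=\sum_r\im(g_r\overline{f_r}).
\end{equation}
We call $\im(g_r\overline{f_r})$ the \emph{inflow} at the corner $r$.

Let $P$ be the orthogonal projection of $\C^3$ onto the constant vectors.
By symmetry, the block of $(z-H_n)^{-1}$ indexed by the corners has the
form
\[a_n(z)^{-1}P+b_n(z)^{-1}(1-P).\]
The functions $a_n$ and $b_n$ are real and rational, have degree at most
$N^n$, and map $\C_+$ into itself. The off-diagonal entry of the block is
not identically zero: its first nonzero coefficient at infinity counts
the shortest paths between two corners.

\begin{Lem}\label{data}
For $z\in\C_+\cup\R$, the data of the solutions at energy $z$ form the
three-dimensional space defined by
\[Pg=a_n(z)Pf,\qquad (1-P)g=b_n(z)(1-P)f.\]
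Here an infinite value of $a_n$ or $b_n$ means that the corresponding
component of $f$ is zero.
\end{Lem}

\begin{proof}
For $z\in\C_+$ this is the definition, and the solutions form a
three-dimensional subspace of the smallest $H_n$-invariant space $Z$
containing the functions supported on the corners. Let $z$ tend to
$x\in\R$. A limit of these subspaces is a three-dimensional space of
solutions at energy $x$. It lies in $Z$, and its data satisfy the stated
relations. A solution with zero data is an eigenfunction of $H_n$ that
vanishes at the corners, so it is orthogonal to $Z$. Therefore every pair
$(f,g)$ satisfying the relations occurs. No other pair occurs, because
the data at energy $x$ are isotropic for the symplectic form
$\sum_r(g_rf_r'-f_rg_r')$ on $\C^6$.
\end{proof}

For $t\in\R\cup\{\infty\}$, define the finite set
\[X_n(t)=\{x\in\R: a_n(x)=b_n(x)=t\}.\]
By the lemma, $x\in X_n(t)$ if and only if some solution at energy $x$
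has a nonzero datum of slope $t$ at $o$ and zero data at the other two
corners. Such a solution can be extended by zero. Hence $X_n(t)\subset
X_{n+1}(t)$, and for real $t$ the extension is a finitely supported
eigenfunction of $H^t$ that does not vanish at $o$.

\section{The spectrum of $\Gamma$}\label{spectrum}

For $\zeta\in\C_+$, put $\kappa_\zeta(s)=(s-\zeta)/(s-\bar\zeta)$. The
pseudohyperbolic distance on $\C_+$ is $d(s,\zeta)=|\kappa_\zeta(s)|$.
We write $\kappa=\kappa_i$ and $d_n(z)=d(a_n(z),b_n(z))$. Given $\zeta$,
we replace the data $(f,g)$ by
\[\xi=\frac{g-\bar\zeta f}{2\sqrt{\im\zeta}},\qquad
\eta=\frac{g-\zeta f}{2\sqrt{\im\zeta}}.\]
The inflow at the corner $r$ equals $|\xi_r|^2-|\eta_r|^2$, and a datum
has slope $s$ when $\eta_r=\kappa_\zeta(s)\xi_r$. With
\[A=\kappa_\zeta\circ a_n,\qquad B=\kappa_\zeta\circ b_n,\qquad
\theta=\kappa_\zeta\circ m,\]
Lemma \ref{data} and \eqref{green} become
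\begin{gather}
\eta=AP\xi+B(1-P)\xi,\label{scatter}\\
\im z\,\|\varphi\|^2=(1-|A|^2)\|P\xi\|^2+(1-|B|^2)\|(1-P)\xi\|^2.\label{absorb}
\end{gather}

\begin{Lem}\label{identity}
We have $d(m,b_n)\leq d_n$ on $\C_+$. Moreover, for every $\zeta$ there
is a holomorphic function $E$ on $\C_+$ with $|E|<1$ and
\[|3ABE-A-2B|\leq6|\theta|.\]
\end{Lem}

\begin{proof}
The function $\psi=(z-H^0)^{-1}\delta_o$ is $\iota$-invariant and has
slope $m(z)$ at $o$. Let $H'$ be the compression of $H^0$ to $T\setminus
T_n$, and put $\chi=\delta_{p_n'}+\delta_{\iota p_n'}$. Then
$\psi(p_n')=e(z)\psi(p_n)$, where
$e(z)=\frac12\langle(z-H')^{-1}\chi,\chi\rangle$ has negative imaginary
part. Set $E=(e-\bar\zeta)/(e-\zeta)$. After multiplication by a scalar,
the data of $\psi$ on $T_n$ are $\xi=(1,Ev,Ev)$ and $\eta=(\theta,v,v)$
for some $v$. By \eqref{scatter},
\[\theta+2v=A(1+2Ev),\qquad\theta-v=B(1-Ev).\]
Eliminating $v$ gives $3ABE-A-2B=\theta\,(2AE+BE-3)$, which proves the
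second assertion. For the first, fix $z$ and take $\zeta=b_n(z)$. Then
$B=0$ and $3\theta=A(1+2E\theta)$ at $z$, so $|\theta|\leq|A|$.
\end{proof}

The next lemma says that little passes through a long sequence of
absorbing triangles, unless they resonate with the junctions.

\begin{Lem}\label{block}
Let $z,\zeta\in\C_+$ and $0<\varepsilon<1$. Suppose that
$\min(|A(z)|,|B(z)|)\leq1-\varepsilon$, and that both $A(z)$ and $B(z)$
are at distance at least $\varepsilon$ from $\omega_+=\kappa_\zeta(1)$
and from $\omega_-=\kappa_\zeta(-1)$. Then
$d_{n+j}(z)^2\leq54/(\varepsilon^3j)$ for all $j\geq1$.
\end{Lem}

\begin{proof}
Put $\delta=d_{n+j}(z)$. In the coordinates attached to the point
$b_{n+j}(z)$, let $\varphi$ be the solution on $T_{n+j}$ with
$\xi=(1,0,0)$. It has $|\eta_r|=\delta/3$ for each $r$. Thus $\im
z\,\|\varphi\|^2\leq1$, and the inflow at each corner other than $o$ is
$-\delta^2/9$. Compare \eqref{green} on $T_k$ and on $T_{n+j}$, for
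$n\leq k<n+j$. The inflows at the two ends of a two-point junction are
opposite, so the inflows at $p_k'$ and $\iota p_k'$ have sum at least
$2\delta^2/9$.

Now use the coordinates attached to $\zeta$. Let $S$ be whichever of
$A(z),B(z)$ has the larger modulus. On each $n$-triangle $\mathcal S$,
equations \eqref{scatter} and \eqref{absorb} give
\[\|\eta-S\xi\|^2\leq4\varepsilon^{-1}\im z\,\|\varphi\|^2_{\ell^2(\mathcal S)}.\]
Consider a two-point junction between $n$-triangles $\mathcal S$ and
$\mathcal S'$, with data $(\xi_r,\eta_r)$ and $(\xi_s',\eta_s')$ at its
ends. In the original coordinates these data have the form
$(\alpha,\beta)$ and $(\beta,\alpha)$. Hence
$\eta_r\pm\eta_s'=\omega_\pm(\xi_r\pm\xi_s')$, that is,
\[(\omega_\pm-S)(\xi_r\pm\xi_s')=(\eta_r-S\xi_r)\pm(\eta_s'-S\xi_s').\]
It follows that the inflow at either end is at most
\[|\xi_r|^2+|\xi_s'|^2\leq4\varepsilon^{-3}\im z\,
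\|\varphi\|^2_{\ell^2(\mathcal S\cup\mathcal S')}.\]
Sum over the $2j$ junctions containing the points $p_k'$ and $\iota
p_k'$. Each $n$-triangle is counted at most three times, so
$2j\delta^2/9\leq12\varepsilon^{-3}$.
\end{proof}

We now show that $m$ must vary by a definite amount over a bounded number
of scales. The use of the function $F$ below adapts the idea of the
reflectionless theorems of Breimesser--Pearson and Remling \cite{BP,R},
which Breuer and Frank applied to radial trees \cite{BF}. Here reflection
is forced by the inequality $|2A+B|\geq1$, valid when $|A|=|B|=1$.

\begin{Lem}\label{gain}
There are absolute constants $j\geq1$ and $\rho_0<1$ with the following
property. Suppose that $d_n(z_0)\leq1/60$, and let $Z$ be a planar
Brownian motion started at $z_0\in\C_+$. Then there is a stopping time
$\tau$, earlier than the exit time from $\C_+$, such that
\[d_{n+j}(Z_\tau)\leq\tfrac1{60},\qquad
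\EE\sqrt{\im m(Z_\tau)}\leq\rho_0\sqrt{\im m(z_0)}.\]
\end{Lem}

\begin{proof}
Take $\zeta=m(z_0)$. Then $\theta(z_0)=0$, and Lemma \ref{identity} gives
$|B(z_0)|\leq1/60$ and $|A(z_0)|\leq1/30$. Let $\varepsilon<1/2$ be a
small absolute constant. Define $\tau$ as the first time at which one of
the following holds at $Z$:
\[\text{(1) }|\theta|=\varepsilon,\qquad
\text{(2) }\min(|A|,|B|)=1-\varepsilon,\qquad
\text{(3) }\min_\pm\min(|A-\omega_\pm|,|B-\omega_\pm|)=\varepsilon.\]
Call the corresponding events $\Omega_1,\Omega_2,\Omega_3$. The functions
$A$ and $B$ are rational and have modulus $1$ on $\R$, so $\tau$ precedes
the exit time. Lemma \ref{block} applies at $Z_\tau$ and gives the first
conclusion, with $j$ depending only on $\varepsilon$.

The four functions $\log(2/|A-\omega_\pm|)$ and $\log(2/|B-\omega_\pm|)$
are positive and harmonic, and are at most $1$ at $z_0$. By optional
stopping, $\PP(\Omega_3)\leq4/\log(2/\varepsilon)$. This is at most
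$1/76$ for small $\varepsilon$.

The holomorphic function $F=3E(2A+B)$ satisfies $|F|\leq9$ and
$|F(z_0)|\leq1/4$. On $\Omega_2$, multiplying the inequality of Lemma
\ref{identity} by $|\bar A\bar B|$ shows that
$3E=\overline{2A+B}+O(\varepsilon)$ at $Z_\tau$. Hence $\re
F(Z_\tau)=|2A+B|^2+O(\varepsilon)\geq1/2$ on $\Omega_2$, for small
$\varepsilon$. Optional stopping gives
\[\tfrac14\geq\tfrac12\PP(\Omega_2)-9(1-\PP(\Omega_2)),\]
so $\PP(\Omega_2)\leq37/38$. We conclude that $\PP(\Omega_1)\geq1/76$.

Finally, consider $W=(m-\zeta)/\im\zeta=2i\theta/(1-\theta)$. Up to time
$\tau$ we have $|\theta|\leq|W|\leq2$. Therefore $W(Z_\tau)$ and
$W(Z_\tau)^2$ both have mean zero. The variable $Y=\im
m(Z_\tau)/\im\zeta=1+\im W(Z_\tau)$ takes values in $[0,3]$, has mean
$1$, and has variance $\frac12\EE|W(Z_\tau)|^2\geq\varepsilon^2/152$.
Since
\[\sqrt Y\leq\tfrac12(1+Y)-\tfrac1{16}(Y-1)^2\qquad(0\leq Y\leq3),\]
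we may take $\rho_0=1-\varepsilon^2/2432$.
\end{proof}

For a bounded holomorphic function $F$ on $\C_+$, let $\|F\|_*$ be the
norm of its boundary values in $L^2(\de x/\pi(1+x^2))$. If $Z$ starts at
$i$, then $F(Z)$ is a bounded martingale, and its limit $F_\infty$ at the
exit time satisfies $\EE|F_\infty|^2=\|F\|_*^2$.

\begin{Prop}\label{hardy}
There is $\rho\in(0,1)$ such that
\[\|\kappa\circ a_n-\kappa\circ m\|_*+\|\kappa\circ b_n-\kappa\circ m\|_*\leq C\rho^n.\]
\end{Prop}

\begin{proof}
Apply Lemma \ref{block} at level $n_0$, with $z=\zeta=i$ and
$\varepsilon$ small enough. It gives $n_1$ such that $d_n(i)\leq1/60$ for
all $n\geq n_1$. Write such an $n$ as $n'+lj$ with $n_1\leq n'<n_1+j$,
and start $Z$ at $i$. Applying Lemma \ref{gain} $l$ times, with the strong
Markov property, we obtain a stopping time $\tau$ such that
$d_n(Z_\tau)\leq1/60$ and $\EE\sqrt{\im m(Z_\tau)}\leq C\rho_0^l$.

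Put $D=1-|\kappa(m(Z_\tau))|^2$. Since $D\leq\min(1,4\im m(Z_\tau))$, we
have $\EE D\leq C\rho_0^l$. Let $F$ be any of $\kappa\circ a_n$,
$\kappa\circ b_n$ and $\kappa\circ m$. At $Z_\tau$, the points $a_n$ and
$b_n$ are within pseudohyperbolic distance $1/30$ of $m$. Therefore
$|F(Z_\tau)-\kappa(m(Z_\tau))|\leq D$ and $1-|F(Z_\tau)|^2\leq3D$. By
orthogonality of martingale increments,
\[\EE|F_\infty-F(Z_\tau)|^2=\EE|F_\infty|^2-\EE|F(Z_\tau)|^2\leq3\,\EE D.\]
The triangle inequality now gives $\|F-\kappa\circ m\|_*^2\leq C\rho_0^l$.
\end{proof}

To pass from this estimate to the spectrum, we use the following
criterion. In the rest of the section $\zeta=i$.

\begin{Lem}\label{gap}
If $x\in\R$ is not an eigenvalue of $H_n$ and
\[|A(x)-B(x)|<\min_{s\in\mathcal R}|B(x)-\kappa(s)|,\]
then $x$ is not in the spectrum of $H$.
\end{Lem}

\begin{proof}
Work in the space of square-summable functions on the corners of all
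$n$-triangles. Let $K$ be the adjacency operator of the junctions, and
let $G$ be the direct sum of the corner blocks of $(x-H_n)^{-1}$. Then
$x-H$ is invertible if $1-GK$ is. Put $S=(1-iG)(1+iG)^{-1}$ and
$U=\kappa(K)$. We have
\[S-U=2i(1+iG)^{-1}(1-GK)(K+i)^{-1}.\]
On the other hand $S-U=(B(x)-U)+(A(x)-B(x))P$, where $P$ acts on each
triangle. The operator $U$ is unitary with spectrum in $\kappa(\mathcal
R)$, so the hypothesis makes $S-U$ invertible.
\end{proof}

\begin{Cor}\label{dimension}
The spectrum of $H$ has upper box dimension less than $1$.
\end{Cor}

\begin{proof}
Let $I$ be a compact interval containing the spectrum, and let $I_n$ be
the subset of $I$ where the inequality of Lemma \ref{gap} fails. It is
defined by at most three polynomial inequalities of degree $O(N^n)$, so
it has $O(N^n)$ components.

Put $\lambda=\rho^{n/2}$. By Proposition \ref{hardy} and Chebyshev's
inequality, the part of $I$ where $|A-B|\geq\lambda$ has length
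$O(\lambda)$. The inner function $B$ carries $\de x/\pi(1+x^2)$ to the
harmonic measure of the disc at $B(i)$. As $n\to\infty$, the point $B(i)$
tends to $\kappa(m(i))$, which is inside the disc. So the part of $I$
where $B$ is within $\lambda$ of $\kappa(\mathcal R)$ also has length
$O(\lambda)$. Thus $I_n$ has length $O(\lambda)$.

The spectrum lies in the union of $I_n$ and at most $N^n$ points. It can
therefore be covered by $O(N^n)$ intervals of length $(\sqrt\rho/N)^n$.
Its upper box dimension is at most $\log N/\log(N/\sqrt\rho)<1$.
\end{proof}

\section{The spectral measures of $\Gamma$}\label{measures}

Let $\mathcal P_y(x)=y/\pi(x^2+y^2)$ be the Poisson kernel.

\begin{Lem}\label{poisson}
There is $\gamma>0$ such that, for real $s\neq t$ and $M>0$,
\[\int_{-M}^M\min(\mathcal P_y*\mu_s,\mathcal P_y*\mu_t)\,\de x=O(y^\gamma)
\qquad(0<y\leq1).\]
In particular, $\mu_s$ and $\mu_t$ are mutually singular.
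\end{Lem}

\begin{proof}
Put $\theta=\kappa\circ m$ and $B=\kappa\circ b_k$, for a level $k$ to be
chosen. By \eqref{weyl}, $\pi\,\mathcal P_y*\mu_t(x)$ is the value of $\im
m/|m-t|^2$ at $x+iy$. Since $|m+i|\leq C\max(|m-s|,|m-t|)$, the integrand
is at most a constant times
\[1-|\theta|^2\leq1-|B|^2+2|\theta-B|.\]
The function $B$ is a Blaschke product with at most $N^k$ factors $B_l$.
We have $1-|B|^2\leq\sum_l(1-|B_l|^2)$, and each term has integral at
most $4\pi y$ on $\R+iy$. The function $(\theta-B)/(z+i)$ belongs to the
Hardy space $H^2(\C_+)$, so its $L^2$ norm on $\R+iy$ is at most its
norm on $\R$. By Proposition \ref{hardy}, the integral in the statement
is thus $O(N^ky+\rho^k)$. Now choose $k$ with $N^k$ comparable to
$y^{-1/2}$.

If a positive measure $\nu$ is supported in $[-M+1,M-1]$, then
\begin{equation}\label{mass}
\nu(\R)\leq2\int_{-M}^M\mathcal P_y*\nu\,\de x\qquad(0<y\leq1).
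\end{equation}
Letting $y\to0$, we see that no nonzero measure lies below both $\mu_s$
and $\mu_t$.
\end{proof}

\begin{Prop}\label{overlap}
There is $\rho_1\in(0,1)$ with the following property. Let $J\subset T$
be a junction of level $n$, and let $\chi$ be a unit eigenvector of its
adjacency matrix, with eigenvalue $s$. Let $t\neq s$, and let $\sigma$ be
the spectral measure of $\chi$ for $H^t$. Then every positive measure
$\nu$ with $\nu\leq\mu_t$ and $\nu\leq\sigma$ has mass at most
$C\rho_1^n$.
\end{Prop}

\begin{proof}
Take one copy of $T$ for each point of $J$, with the potential $V$, and
join their origins pairwise. On the functions $\chi\otimes\varphi$,
$\varphi\in\ell^2(T)$, the resulting operator acts as $H^s$. Walks from
$J$ of length less than $q^n-1$ reach no other corner of an $n$-triangle,
so they do not distinguish this graph from $T$. Hence $\sigma$ and
$\mu_s$ have the same moments of order less than $q^n-1$.

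By Jackson's theorem, an $L$-Lipschitz function on a fixed compact
interval is within $O(L/D)$ of a polynomial of degree less than $D$.
Therefore $|\mathcal P_y*\sigma-\mathcal P_y*\mu_s|\leq Cy^{-2}q^{-n}$.
Lemma \ref{poisson} and \eqref{mass} give $\nu(\R)\leq
C(y^\gamma+y^{-2}q^{-n})$. Take $y=q^{-n/3}$.
\end{proof}

\section{Eigenfunctions in $\ell^2(\Gamma)$}\label{eigen}

Let $\mathcal C\subset\ell^2(T)$ be the cyclic subspace of $\delta_o$ for
$H^t$. Let $\mathcal D$ be the span of the finitely supported
eigenfunctions of $H^t$ that vanish at $o$. These spaces are orthogonal,
and neither depends on $t$.

\begin{Prop}\label{vanish}
We have $\ell^2(T)=\mathcal C\oplus\mathcal D$.
\end{Prop}

\begin{proof}
For functions that are odd under $\iota$ we use the argument of
\cite[\S6]{Q}. Let $\varphi$ be odd and finitely supported. For large
$n$, let $\varphi_n$ be the sum of its three images under the rotations
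of $T_n$. It transforms under $\Sym$ by the signature. The functions with
this property form an $H_n$-invariant space and vanish at the corners, so
they belong to $\mathcal D$. Since $\varphi_n\to\varphi$ weakly,
$\varphi\in\mathcal D$.

Next let $h$ be $\iota$-invariant and supported in $T_n$. Put
$R=(z-H_n)^{-1}$ and $\alpha(z)=-(Rh)(p_n)/(R\delta_o)(p_n)$. The
denominator is a nonzero rational function. The function
$F(z)=R(h+\alpha(z)\delta_o)$ vanishes at $p_n$ and $\iota p_n$, so its
extension by zero satisfies $(z-H^0)F(z)=h+\alpha(z)\delta_o$. If $Q$ is
the projection onto $\mathcal C^\perp$, it follows that
$(z-H^0)^{-1}Qh=QF(z)$ is rational in $z$. Hence $Qh$ is a finite sum of
$\iota$-invariant eigenfunctions in $\mathcal C^\perp$.

It remains to show that such an eigenfunction $\varphi$, with eigenvalue
$x$, lies in $\mathcal D$. On $T_n$ it has zero datum at $o$ and the
datum $v_n=(\varphi(p_n),\varphi(p_n'))$ at both other corners. If every
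$v_n$ is zero, the restrictions of $\varphi$ to the $T_n$ lie in
$\mathcal D$ and converge to $\varphi$. Otherwise fix $n$ with
$v_n\neq0$, and let $s$ be the slope of $v_n$. Lemma \ref{data} gives
$x\in X_n(s)$. Then $x\in X_k(s)$ for all $k\geq n$, so $v_k=c_kv_n$ with
$c_k\to0$. Choose a solution on $T_n$ with datum $v_n$ at one corner and
zero data at the other two. From $\varphi|_{T_k}$ subtract $c_k$ times its
copies placed at $p_k$ and at $\iota p_k$. The result has zero data, so it
lies in $\mathcal D$, and it converges to $\varphi$ as $k\to\infty$.
\end{proof}

The boundary conditions $t=\pm1$ are repeated at the junctions
$\{p_n,p_n'\}$. This restricts the remaining eigenfunctions, in the same
way that reflection symmetries exclude eigenvalues in one dimension
\cite{JS}.

\begin{Prop}\label{atoms}
Let $t=\pm1$. The atoms of $\mu_t$ are exactly the points of
$\bigcup_nX_n(t)$. Every eigenspace of $H^t$ is spanned by finitely
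supported functions.
\end{Prop}

\begin{proof}
We saw in Section \ref{boundary} that each point of $X_n(t)$ is an atom.
Conversely, let $x$ be an atom. There is an $\iota$-invariant
eigenfunction $\varphi\in\ell^2(T)$ with eigenvalue $x$ and
$\varphi(o)=1$. Write data in the coordinates $f$ and $u=g-tf$. On $T_n$
the data of $\varphi$ are
\[f=(1,\alpha_n,\alpha_n),\qquad u=(0,\beta_n,\beta_n),\]
where $\alpha_n=\varphi(p_n)$ and $\beta_n=\varphi(p_n')-t\varphi(p_n)$.
Put $K=3P-1$, and take $n$ so large that $|\alpha_n|\leq1/4$. The three
rotations of $\varphi|_{T_n}$ then have independent data. By Lemma
\ref{data}, the data of every solution have the form $f=(1+\alpha_nK)c$,
$u=\beta_nKc$, with $c\in\C^3$. In particular they satisfy
\[\|u\|\leq4|\beta_n|\,\|f\|.\]
Apply this to $\varphi$ on the $n$-triangle containing $p_n'$. Since
$t^2=1$, the value of $u$ at $p_n'$ is
$\varphi(p_n)-t\varphi(p_n')=-t\beta_n$. The corner values of $\varphi$
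on this triangle tend to zero. Therefore $\beta_n=0$ for large $n$. All
solutions then have $u=0$, which means that $x\in X_n(t)$.

For such an $x$, some finitely supported eigenfunction is nonzero at
$o$. Subtracting a multiple of it, we are reduced to eigenfunctions that
vanish at $o$. If $x$ is not an atom, all eigenfunctions vanish there.
These functions are orthogonal to $\mathcal C$, so they lie in $\mathcal
D$. The last assertion follows, since distinct eigenspaces are
orthogonal.
\end{proof}

We now estimate the atoms of $\mu=\mu_{-1}$. Write $X_n=X_n(-1)$ and
$Y_n=X_{n+1}\setminus X_n$. The next lemma shows that an eigenfunction
belonging to a new atom must be visible at the junctions of its own scale.

\begin{Lem}\label{visible}
If $q=2$, every $Y_n$ is empty. For any $q$, if $x\in Y_n$ and $\varphi$
is a solution on $T_{n+1}$ at energy $x$, then
\[|\varphi(o)|^2\leq C\sum_{J\in\mathcal J_n}|\langle\varphi,1_J\rangle|^2,\]
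where $C$ depends only on $q$.
\end{Lem}

\begin{proof}
Let $\Sigma'$ be $\Sigma_q$ with the three points $qe_r$ removed. For
$w\in\Sigma'$, the quantity $f+g$ takes the same value
$u(w)=\langle\varphi,1_{J_w}\rangle$ at all points of $J_w$. At the
corners of $T_{n+1}$ it vanishes, because $x\in X_{n+1}$, and we put
$u(qe_r)=0$. For $c\in\Sigma_{q-1}$, let $f^c$ be the vector of corner
values on $q^nc+T_n$, and put $u^c=(u(c+e_r))_r$. Set $\alpha=a_n(x)+1$
and $\beta=b_n(x)+1$. By Lemma \ref{data},
\begin{equation}\label{system}
\begin{gathered}
Pu^c=\alpha Pf^c,\qquad(1-P)u^c=\beta(1-P)f^c,\\
u(qe_r)=0,\qquad u(w)=\sum_{r:\,w_r>0}f_r^{w-e_r}\quad(w\in\Sigma').
\end{gathered}
\end{equation}
This linear system depends only on $q$ and on
$(\alpha,\beta)\in(\R\cup\{\infty\})^2$. Call the three numbers
$f_r^{(q-1)e_r}$ its outer values. Call a pair $(\alpha,\beta)\neq(0,0)$
admissible if the system has solutions with arbitrary outer values. The
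pair arising from a point of $Y_n$ is admissible. It suffices to prove two
facts. First, for an admissible pair, $u=0$ forces the outer values to
vanish. Second, there are finitely many admissible pairs, and none if
$q=2$.

Suppose $\beta=0$, so that $\alpha\neq0$. Each $u^c$ is constant, so $u$
is constant and hence zero. Then $Pf^c=0$ for every $c$. Summing over $c$
shows that the outer values have sum zero. Thus $\beta\neq0$ for an
admissible pair, and we put $\nu=1/\beta\in\R$.

Suppose now that $u=0$. If $\alpha\neq0$, every $f^c$ vanishes. If
$\alpha=0$, each $f^c$ is constant, with value $F(c)$ say. The last
equation of \eqref{system} then gives the polynomial identity
\[(z_0+z_1+z_2)\sum_cF(c)z_0^{c_0}z_1^{c_1}z_2^{c_2}=\sum_rF((q-1)e_r)z_r^q.\]
Substitute $z_0=-z_1-z_2$ and take the coefficient of $z_1^{q-1}z_2$.
This gives $F((q-1)e_0)=0$, and the other outer values vanish by symmetry.
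The first fact is proved.

For the second, write $k(w)=|J_w|$. Consider first an admissible pair with
$\alpha=0$. Let $\mathcal U$ be the space of functions $h$ on $\Sigma_q$
that vanish at the points $qe_r$ and satisfy $Ph^c=0$ for all $c$. A
solution with nonzero outer values has $u\in\mathcal U\setminus\{0\}$.
For every $h\in\mathcal U$,
\[\sum_wu(w)\overline{h(w)}=\sum_c\langle f^c,h^c\rangle
=\nu\sum_wk(w)u(w)\overline{h(w)}.\]
So $\nu$ is an eigenvalue of one positive definite form on $\mathcal U$
with respect to another, which leaves finitely many values. If $q=2$ then
$\mathcal U=\{0\}$, and this case does not occur.

Consider finally an admissible pair with $\alpha\neq0$, and put
$\lambda=1/\alpha$. Then $f^c=\nu u^c+(\lambda-\nu)Pu^c$. Each outer
value is $(\lambda-\nu)/3$ times the sum of $u$ over the two neighbours of
the corresponding point $qe_r$. In particular $\lambda\neq\nu$. Let $M$ be
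the adjacency matrix of $\Sigma'$ plus the diagonal matrix $k(w)$. The
last equation of \eqref{system} becomes
\begin{equation}\label{pattern}
(Mu)(w)=s_{k(w)}u(w),\qquad s_k=\frac{3(1-k\nu)}{\lambda-\nu}\quad(k=2,3).
\end{equation}
The real pair $(s_2,s_3)$ determines $(\lambda,\nu)$.

Split $\Sigma'$ into the set $R$ where $k(w)=2$ and the set $I$ where
$k(w)=3$. The graph $R$ is a cycle of length $3(q-1)$, on which the
rotation acts as a shift by $q-1$. The eigenvalues of the block $M_{RR}$
are $2+2\cos(2\pi l/(3q-3))$. Those with $3\mid l$ belong to the
rotation-invariant functions. They differ from all the eigenvalues on
functions that the rotation multiplies by $\omega=e^{2\pi i/3}$.

By admissibility and symmetry, \eqref{pattern} has a solution in each of
these two eigenspaces of the rotation whose outer values are nonzero.
Neither solution vanishes identically on $R$. If $q=2$, then $I$ is empty
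and we have a contradiction. Otherwise, unless $s_3$ is an eigenvalue of
$M_{II}$, the number $s_2$ is an eigenvalue of
\[M_{RR}+M_{RI}(s_3-M_{II})^{-1}M_{IR}\]
in both eigenspaces of the rotation. The resultant of the two
characteristic polynomials is a rational function of $s_3$, and we have
just seen that its value at infinity is not zero. So $s_3$ lies in a
finite set. For fixed $s_3$, the symmetry of $M$ implies that solutions
with different values of $s_2$ have orthogonal restrictions to $R$. So
$s_2$ lies in a finite set too.
\end{proof}

Let $\sigma_J$ denote the spectral measure of $1_J$ for $H^{-1}$.

\begin{Cor}\label{newatoms}
On $Y_n$ we have $\mu\leq C\sum_{J\in\mathcal J_n}\sigma_J$. Moreover
$\mu(Y_n)\leq C\rho_1^n$.
\end{Cor}

\begin{proof}
Let $x\in Y_n$, and let $\varphi$ be the projection of $\delta_o$ onto
the eigenspace of $x$, normalized to have norm $1$. Then
$\mu(\{x\})=|\varphi(o)|^2$ and
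$\sigma_J(\{x\})\geq|\langle\varphi,1_J\rangle|^2$. Lemma \ref{visible}
gives the first assertion. We can therefore split $Y_n$ into a bounded
number of parts, on each of which $\mu\leq C\sigma_J$ for a single $J$.
The vector $1_J$ has eigenvalue $1$ or $2$ for the adjacency matrix of
$J$. The second assertion follows from Proposition \ref{overlap} with
$t=-1$.
\end{proof}

\section{Spectral decomposition of $\ell^2(\Gamma)$}\label{decomposition}

We first give a criterion for $\mu$ to have a continuous part. The test
functions in its proof are built along chains of triangles, like the
eigenfunctions of eigenvalue $-2$ in \cite{Q}.

\begin{Prop}\label{criterion}
If $x\in\R$ satisfies $b_n(x)=-1\neq a_n(x)$ for some $n\geq n_0$, then
$x$ belongs to the support of the continuous part of $\mu$.
\end{Prop}

\begin{proof}
The potential is also of level $n$, so we may assume $n=n_0$. Call a
\emph{node} either a junction of level $n_0$ contained in $T$, or the set
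$\{o\}$. Put $\chi_J=1_J$ for a junction, and $\chi_{\{o\}}=0$. Since
$b_{n_0}(x)=-1$, each $n_0$-triangle carries a solution with corner values
$1,-1,0$, in any prescribed order, and with $g=-f$. Its extension
$\varphi$ by zero satisfies
\[(H^{-1}-x)\varphi=\chi_J-\chi_{J'},\]
where $J$ and $J'$ are the nodes at which it takes the values $1$ and
$-1$. We can add such functions along a shortest chain of triangles
between any two distinct nodes $J$ and $J'$. This gives a solution of the
same equation whose squared norm is at most $C$ times the length of the
chain. Its value at $o$ is $1$ if $J=\{o\}$.

Fix a node $J$, an integer $l\geq1$, and an $(n_0+l)$-triangle that meets
$J$. At least $N^l-1$ other nodes $J'$ meet this triangle, and each is
joined to $J$ by a chain of length at most $Cq^l$. Averaging over $J'$
gives functions $h_J$ and $r_J$ such that
\begin{equation}\label{flow}
(H^{-1}-x)h_J=\chi_J-r_J,\qquad\|h_J\|^2\leq Cq^l,\qquad\|r_J\|^2\leq CN^{-l}.
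\end{equation}
The last bound holds because distinct nodes are disjoint. Also
$h_{\{o\}}(o)=1$.

Let $I_l$ be the closed interval with centre $x$ and radius
$(Nq)^{-l/2}$. Applying the spectral projection of $I_l$ to \eqref{flow}
gives $\sigma_J(I_l)\leq CN^{-l}$, uniformly in the junction $J$.

Suppose that $\mu$ is purely atomic near $x$. Its atoms lie in $X_{n_0}$
and the sets $Y_n$, and the finite set $X_{n_0}$ does not contain $x$. By
Corollary \ref{newatoms},
\[\mu(I_l)\leq C\sum_{n\geq n_0}\min(N^{-l},\rho_1^n)\leq ClN^{-l}\]
for large $l$, and hence for all $l\geq1$ after increasing $C$. Summing
over the sets $I_k\setminus I_{k+1}$ with $k<l$, we deduce that
\[\int_{\R\setminus I_l}\frac{\de\mu(y)}{(y-x)^2}\leq Clq^l.\]
Now split $\delta_o$ into its spectral components in $I_l$ and outside
$I_l$. By \eqref{flow} with $J=\{o\}$,
\begin{align*}
1=\langle h_{\{o\}},\delta_o\rangle
&\leq\|h_{\{o\}}\|\,\mu(I_l)^{1/2}
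+\|r_{\{o\}}\|\Big(\int_{\R\setminus I_l}\frac{\de\mu(y)}{(y-x)^2}\Big)^{1/2}\\
&\leq C\,l^{1/2}(q/N)^{l/2}.
\end{align*}
Since $N>q$, this is false for large $l$.
\end{proof}

For the adjacency operator, the criterion is met at the first level.

\begin{Lem}\label{first}
If $V=0$, there is a real $x$ with $b_1(x)=-1\neq a_1(x)$.
\end{Lem}

\begin{proof}
For $q=2$ we have $a_1(z)=z-2$ and $b_1(z)=z+1$, and we take $x=-2$.
Suppose $q\geq3$. Let $L$ be $H_1$ minus the projection onto the functions
supported on the corners. Its eigenfunctions are the solutions with
$g=-f$.

Let $x$ be the largest eigenvalue of $L$ on functions that are odd under
the exchange of the coordinates $v_0$ and $v_1$. These functions are
determined by their values on the connected set $\{v_0>v_1\}$. An edge
from this set to $\{v_0<v_1\}$ joins a point to its mirror image, so it
contributes only a diagonal term. By the Perron--Frobenius theorem, the
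eigenfunction can be taken positive on $\{v_0>v_1\}$. Its corner values
are then a nonzero multiple of $(1,-1,0)$, so $b_1(x)=-1$.

Suppose that $a_1(x)=-1$ as well. Then $x$ is an eigenvalue of $L$ on
rotation-invariant functions. The Perron eigenvalue of $L$ is a larger
one. Since $L\leq H_1$, the operator $H_1$ has at least two eigenvalues
$\geq x$ on rotation-invariant functions. We show that this is impossible.

Recall the classical diagonalization of $H_1$ by reflection. Let
$\zeta_0,\zeta_1,\zeta_2$ be distinct complex numbers with product $1$ and
with a common $(q+2)$-th power $\omega$, necessarily a cube root of unity.
For $v\in T_1$ put
\[F(v)=\det(\zeta_r^{l_s})_{0\leq r,s\leq2},\qquad(l_0,l_1,l_2)=(0,v_1+1,v_1+v_2+2).\]
These are the antisymmetrized characters of the quotient of $\Z^3$ by
$(1,1,1)$ and the vectors $(q+2)(e_r-e_s)$. That group has order
$3(q+2)^2$, and the above triples $l$ represent its free $\Sym$-orbits.
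Hence the functions $F$, one for each set $\{\zeta_0,\zeta_1,\zeta_2\}$,
form an orthogonal basis of $\ell^2(T_1)$, and
\[\|F\|^2=3(q+2)^2,\qquad H_1F=2\re(\zeta_0+\zeta_1+\zeta_2)\,F.\]
The rotation $l\mapsto(l_1,l_2,l_0+q+2)$ multiplies $F$ by $\omega$. At
each corner, $|F|=\prod_{r<s}|\zeta_r-\zeta_s|$.

Put $\vartheta=2\pi/(q+2)\leq2\pi/5$. When $\omega=1$ we have
$\zeta_r=e^{ik_r\vartheta}$, for three distinct residues $k_r$ modulo
$q+2$ with sum zero. If two of them lie in $\{-1,0,1\}$, so does the
third. Thus, with one exception, the eigenvalues of $H_1$ on
rotation-invariant functions are at most $2+4\cos2\vartheta$. It remains
to show that $x>2+4\cos2\vartheta$.

Take $(\zeta_0,\zeta_1,\zeta_2)=(e^{i\vartheta/3},e^{4i\vartheta/3},e^{-5i\vartheta/3})$.
Then $\omega\neq1$, so $F$ lies in the isotypic component of the
two-dimensional representation of $\Sym$. Every eigenspace of $L$ in that
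component contains an odd function, so $x\geq\langle
LF,F\rangle/\|F\|^2$. At a corner,
$|F|^2\leq64\sin^2(\vartheta/2)\leq16\vartheta^2$. Hence
\[x\geq2\cos\frac\vartheta3+2\cos\frac{4\vartheta}3+2\cos\frac{5\vartheta}3-\frac{16}{25}\vartheta^2.\]
Using $\cos(5\vartheta/3)\geq\cos2\vartheta$ and
$2-2\cos(\vartheta/3)\leq\vartheta^2/9$, we obtain
\[x-2-4\cos2\vartheta\geq4\sin\frac{5\vartheta}3\sin\frac\vartheta3
-\Big(\frac19+\frac{16}{25}\Big)\vartheta^2.\]
We have $\sin y\geq0.41y$ on $[0,2\pi/3]$ and $\sin y\geq0.97y$ on
$[0,2\pi/15]$. So the first term on the right exceeds $0.88\vartheta^2$,
while the term subtracted is less than $0.76\vartheta^2$.
\end{proof}

We can now assemble the results.

\begin{proof}[Proof of Theorems \ref{main} and \ref{potential}]
The two $n$-triangles that meet at $\{p_n,p_n'\}$ form a copy of $T_n\cup
T_n^\vee$, with the same potential. So any finitely supported function on
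$\Gamma$ can be transported to a neighbourhood of $p_n$, for all large
$n$, in a way that commutes with $H$.

(i) The dimension bound is Corollary \ref{dimension}. Given a point of the
spectrum, transport a finitely supported approximate eigenfunction in
this way, and subtract its image under $\iota$. The result is an
approximate eigenfunction on $T$ that is odd under $\iota$, and so lies in
$\mathcal D$. This space, extended by zero to $\Gamma$, is spanned by
eigenfunctions of $H$. Hence the eigenvalues are dense in the spectrum.

(ii) Since $H\simeq H^1\oplus H^{-1}$, Proposition \ref{atoms} shows that
each eigenspace is spanned by finitely supported functions. Transporting
one of them gives infinitely many with disjoint supports.

(iii) By Proposition \ref{vanish}, the continuous subspace lies in
$\mathcal C\oplus\mathcal C$. There $H$ acts as multiplication by $x$ on
$L^2(\mu_1)\oplus L^2(\mu_{-1})$. The two measures are mutually singular
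by Lemma \ref{poisson}, so $\delta_o\in\ell^2(\Gamma)$ is cyclic for this
space. Its projection is therefore cyclic for the continuous subspace.
There is no absolutely continuous part, because the spectrum has Lebesgue
measure zero.

(iv) For $V=0$, combine Lemma \ref{first} with Proposition
\ref{criterion}. For $q=2$ and any symmetric $V$, Proposition \ref{atoms}
and Lemma \ref{visible} show that the atoms of $\mu$ form the finite set
$X_{n_0}$. The vectors $(H^{-1})^k\delta_o$, $k\geq0$, are linearly
independent, since the support of the $k$-th reaches distance exactly $k$
from $o$. So $\mu$ has infinite support, and its continuous part is not
zero.
\end{proof}

\begin{Rem}\label{odd}
Let $V=0$. For $q=2$ the set $X_1$ is empty, and we recover Quint's
result that the measure of $\varphi_0$ has no atoms. In any base, the
function that alternates between $1$ and $-1$ along one side of $T_1$ and
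vanishes elsewhere is an eigenfunction of $L$ with eigenvalue $-2$. For
odd $q$, the three sides give the corner values $(1,1,0)$, $(1,0,1)$ and
$(0,1,1)$, which span $\C^3$. Thus $-2\in X_1$, and the spectral measure
of $\varphi_0$ is of mixed type.
\end{Rem}

\section{Changing the central edge}\label{central}

When the central edge has weight $t$, the operator is equivalent to
$H^t\oplus H^{-t}$. Theorem \ref{edge} therefore follows from the next
proposition.

\begin{Prop}
If $t\in\R\setminus\mathcal R$, then $H^t$ has pure point spectrum.
\end{Prop}

\begin{proof}
By Proposition \ref{vanish}, it suffices to show that $\mu_t$ is carried
by a countable set. Identify $\mathcal C$ with $L^2(\mu_t)$ so that
$\delta_o$ corresponds to $1$ and $H^t$ to multiplication by $x$. Let
$x\mapsto\varphi_x(p)$ be the function corresponding to the projection of
$\delta_p$ onto $\mathcal C$. For $\mu_t$-almost every $x$, the function
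$\varphi_x$ on $T$ is $\iota$-invariant, equals $1$ at $o$, and satisfies
$H^t\varphi_x=x\varphi_x$ pointwise.

Put $\alpha_n(x)=\varphi_x(p_n)$ and $\beta_n(x)=\varphi_x(p_n')$. The
spectral measure of $(\delta_{p_n}\pm\delta_{p_n'})/\sqrt2$ dominates
$\frac12|\alpha_n\pm\beta_n|^2\mu_t$. Since $t\neq\pm1$, Proposition
\ref{overlap} gives
\[\int\min\big(1,\tfrac12|\alpha_n\pm\beta_n|^2\big)\,\de\mu_t\leq C\rho_1^n.\]
These bounds are summable, so $\alpha_n$ and $\beta_n$ tend to zero
$\mu_t$-almost everywhere. The data of $\varphi_x$ on $T_n$ are
$f=(1,\alpha_n,\alpha_n)$ and $g=(t,\beta_n,\beta_n)$. By Lemma
\ref{data}, for almost every $x$,
\[a_n(x)=\frac{t+2\beta_n}{1+2\alpha_n}\longrightarrow t,\qquad
b_n(x)=\frac{t-\beta_n}{1-\alpha_n}\longrightarrow t.\]
Since $t\notin\mathcal R$, the inequality of Lemma \ref{gap} holds for
large $n$. So almost every $x$ is either an eigenvalue of some $H_n$ or
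lies outside the spectrum of $H$. The first set is countable. By Weyl's
theorem, $H^t$ has the same essential spectrum as its rank one
perturbation $H^1$, and this lies in the spectrum of $H$. Hence only
countably many points of the spectrum of $H^t$ lie outside that of $H$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDGL} E. Bedford, N.-B. Dang, R. Grigorchuk, M. Lyubich,
\emph{Spectrum of the basilica group and the associated real and complex
2D dynamics}, arXiv:2610.31961.

\bibitem{BP} S. V. Breimesser, D. B. Pearson, \emph{Asymptotic value
distribution for solutions of the Schr\"odinger equation}, Math. Phys.
Anal. Geom. 3 (2000), 385--403.

\bibitem{BF} J. Breuer, R. L. Frank, \emph{Singular spectrum for radial
trees}, arXiv:0806.0649.

\bibitem{B} A. Brzoska, C. George, S. Jarvis, L. G. Rogers, A. Teplyaev,
\emph{Spectral properties of graphs associated to the Basilica group},
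arXiv:1908.10505.

\bibitem{CT} J. P. Chen, A. Teplyaev, \emph{Singularly continuous spectrum
of a self-similar Laplacian on the half-line}, J. Math. Phys. 57 (2016);
arXiv:1509.08875.

\bibitem{GNP} R. Grigorchuk, T. Nagnibeda, A. P\'erez, \emph{On spectra
and spectral measures of Schreier and Cayley graphs}, arXiv:2007.03309.

\bibitem{JS} S. Jitomirskaya, B. Simon, \emph{Operators with singular
continuous spectrum III. Almost periodic Schr\"odinger operators}, Comm.
Math. Phys. 165 (1994), 201--205.

\bibitem{K} B. Kr\"on, \emph{Green functions on self-similar graphs and
bounds for the spectrum of the Laplacian}, Ann. Inst. Fourier 52 (2002),
1875--1900.

\bibitem{MT} L. Malozemov, A. Teplyaev, \emph{Self-similarity, operators
and dynamics}, Math. Phys. Anal. Geom. 6 (2003), 201--218.

\bibitem{Q} J.-F. Quint, \emph{Analyse harmonique sur le graphe de
Pascal}, arXiv:0709.0240. English version: \emph{Harmonic analysis on the
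Pascal graph}, J. Funct. Anal. 256 (2009), 3409--3460.

\bibitem{R} C. Remling, \emph{The absolutely continuous spectrum of Jacobi
matrices}, Ann. of Math. 174 (2011), 125--171.

\bibitem{S1} C. Sabot, \emph{Pure point spectrum for the Laplacian on
unbounded nested fractals}, J. Funct. Anal. 173 (2000), 497--524.

\bibitem{S2} C. Sabot, \emph{Spectral properties of self-similar lattices
and iteration of rational maps}, M\'em. Soc. Math. Fr. 92 (2003).

\bibitem{S3} C. Sabot, \emph{Schr\"odinger operators on fractal lattices
with random blow-ups}, arXiv:math-ph/0201041.

\bibitem{SW} B. Simon, T. Wolff, \emph{Singular continuous spectrum under
rank one perturbations and localization for random Hamiltonians}, Comm.
Pure Appl. Math. 39 (1986), 75--90.

\bibitem{ST} R. S. Strichartz, A. Teplyaev, \emph{Spectral analysis on
infinite Sierpi\'nski fractafolds}, J. Anal. Math. 116 (2012), 255--297.

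\bibitem{T} A. Teplyaev, \emph{Spectral analysis on infinite Sierpi\'nski
gaskets}, J. Funct. Anal. 159 (1998), 537--567.

\end{thebibliography}

\end{document}
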